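\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ui}{\mathcal{U}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title{A short proof that frozen percolation on regular trees is nonendogenous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Frozen percolation is a growth model in which the edges of a graph try to open
at i.i.d.\ uniform activation times, and clusters stop growing once they are
infinite. Aldous (2000) constructed it on the 3-regular tree, and R\'ath, Swart
and Terpai (2021) proved that the activation times do not determine which edges
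freeze. They did so by explicitly solving a bivariate distributional equation on
a scale invariant continuum tree. We give a short and elementary proof in which
no such equation has to be solved. We reflect the activation times in a small
window around the critical time. If the process were a function of the
activation times, the effect would vanish with the width of the window, and two
simple inequalities show that it cannot. The argument works on the regular tree
of every degree at least three.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frozen percolation on regular trees}\label{S:unor}

Fix an integer $d\geq2$ and let $(T,E)$ be the tree in which every vertex has
$d+1$ neighbours. Give the edges independent \emph{activation times}
$\Ui=(U_e)_{e\in E}$, uniform on $[0,1]$. Informally, frozen percolation starts
with all edges closed, and the edge $e$ tries to open at time $U_e$. It succeeds
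unless it touches an infinite open cluster, in which case it is \emph{frozen}
for good.

We recall how Aldous \cite{Ald00} made this rigorous. Put $p:=1/d$ and
$I:=[0,1]\cup\{\infty\}$, and for $t\in[0,1]$ and $x\in I$ let
\[
\Phi[t](x):=\begin{cases}x&\text{if }x>t,\\ \infty&\text{if }x\leq t.\end{cases}
\]
Let $\nu$ be the probability law on $I$ whose tail
$G(t):=\nu\big((t,\infty]\big)$ is given by
\begin{equation}\label{G}
G(t)=1\quad(0\leq t\leq p),\qquad d\,G(t)^{d-1}=\frac1t\quad(p\leq t\leq1).
\end{equation}
For $d=2$ this reads $G(t)=1\wedge\frac1{2t}$. On $[0,1]$ the law $\nu$ has a
density, and $G\geq\frac12$ because $d\leq2^{d-1}$. Taking the minimum of $d$
independent samples multiplies the density at $t$ by $d\,G(t)^{d-1}$, and
applying $\Phi[U]$ with an independent uniform $U$ multiplies it by $t$. By
\eqref{G}, the two operations together preserve $\nu$.

Kolmogorov's extension theorem therefore yields \emph{burning times}
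$X_{(v,w)}\in I$, one for each oriented edge $(v,w)$, whose joint law with $\Ui$
is characterised by the following two properties.
\begin{enumerate}
\item[(a)] $X_{(v,w)}=\Phi[U_{\{v,w\}}](M_{(v,w)})$, where $M_{(v,w)}$ is the
minimum of $X_{(w,y)}$ over the $d$ neighbours $y\neq v$ of $w$.
\item[(b)] For every finite subtree $S$, the burning times of the edges pointing
out of $S$ are i.i.d.\ with law $\nu$ and independent of the activation times of
the edges inside $S$.
\end{enumerate}
One thinks of $X_{(v,w)}$ as the time at which an infinite open path starting
with $(v,w)$ appears, if the part of the tree behind $v$ is ignored. The set of
frozen edges is defined as
\begin{equation}\label{F}
F:=\big\{\{v,w\}\in E:\ M_{(v,w)}\wedge M_{(w,v)}\leq U_{\{v,w\}}\big\}.
\end{equation}
Aldous verified for $d=2$ that $F$ obeys the informal rule, and pointed out that
the construction extends to other degrees \cite[Sect.~5.4]{Ald00}. In
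\cite[Thm~2]{RST21}, the same pair $(\Ui,F)$ is singled out by three axioms; see
Appendix~\ref{A:axioms}.

The construction does not say whether $F$ can be computed from $\Ui$, a question
raised in \cite[Sect.~5.7]{Ald00}. For $d=2$, the following answer is the main
result of R\'ath, Swart and Terpai \cite[Thm~3]{RST21}. Our purpose is to give a
simpler proof.

\begin{theorem}[The activation times do not determine the frozen edges]
\label{T:main}
Let $d\geq2$. Given $\Ui$, let $F$ and $F'$ be two independent samples from the
conditional law of the set in \eqref{F}. Then $F\setminus F'$ is a.s.\ infinite,
so $F\neq F'$ a.s. Neither $F$ nor any of the events $\{e\in F\}$ is measurable
w.r.t.\ the completed $\sigma$-field generated by $\Ui$.
\end{theorem}

Theorem~\ref{T:main} is proved in Section~\ref{S:frz}.

\subsection{Nonendogeny on the oriented tree}\label{S:orient}

A \emph{ray} is an infinite self-avoiding path of oriented edges, and the
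\emph{branch} of $(v,w)$ is the union of the rays whose first edge is $(v,w)$.
We identify a branch with the set $\T$ of finite words over $\{1,\ldots,d\}$.
The empty word $\varnothing$ is the root, $|\ibf|$ is the length of $\ibf$, and
$\ibf1,\ldots,\ibf d$ are the children of $\ibf$. Write
$\btau=(\tau_\ibf)_{\ibf\in\T}$ for the activation times on the branch.
Properties (a) and (b) give
\begin{equation}\label{rec}
X_\ibf=\Phi[\tau_\ibf](M_\ibf),\qquad
M_\ibf:=X_{\ibf1}\wedge\cdots\wedge X_{\ibf d}\qquad(\ibf\in\T),
\end{equation}
and, for each $n\geq0$,
\begin{equation}\label{indep}
(X_\ibf)_{|\ibf|=n}\text{ are i.i.d.\ with law $\nu$ and independent of }
(\tau_\ibf)_{|\ibf|<n}.
\end{equation}
We say that $\ibf$ \emph{freezes} if $M_\ibf\leq\tau_\ibf$. Conditions
\eqref{rec} and \eqref{indep} determine the law of
$(\tau_\ibf,X_\ibf)_{\ibf\in\T}$. Aldous and Bandyopadhyay \cite{AB05} call such
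a family a \emph{Recursive Tree Process} (RTP), and call it \emph{endogenous} if
$X_\varnothing$ is a.s.\ equal to a measurable function of $\btau$. In this
language, the result takes the following form, which for $d=2$ is
\cite[Thm~7]{RST21}.

\begin{theorem}[Nonendogeny]\label{T:nonend}
For every $d\geq2$, the RTP given by \eqref{rec} and \eqref{indep} is not
endogenous.
\end{theorem}

Theorem~\ref{T:nonend} is proved in Section~\ref{S:pert}.

\subsection{Discussion}

\subsubsection*{The bivariate equation}

The usual way to study endogeny is to drive two copies of the recursion with the
same activation times. The law of the resulting pair satisfies a fixed point
equation, and endogeny holds precisely when the only solution with marginals
$\nu$ is the one carried by the diagonal \cite[Thm~11]{AB05},
\cite[Thm~1]{MSS18}. For frozen percolation, Bandyopadhyay \cite{Ban04} wrote
this equation in integral form, in an attempt to prove endogeny that was later
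found to be flawed.

The proof in \cite{RST21} exhibits a second solution. It passes from the binary
tree to a continuum tree, where scale invariance reduces the equation to a
boundary value problem with an unknown parameter. The differential equation is
then integrated, a transcendental equation for the parameter is analysed, and the
outcome is shown to define a probability measure. Our proof needs none of these
steps, nor the criterion of \cite{AB05}. We do keep the idea of following two
copies through one step of the recursion, and Lemma~\ref{L:balance} below is a
relative of \cite[formula~(11)]{Ban04} and of the calculations in
\cite[Sect.~2.3]{RST21}. The longer route has the merit of also giving a formula
for the joint law of two conditionally independent burning times, which ours does
not.

\subsubsection*{Instability}

For recursions with a finite state space, Warren \cite{War05} proved that linear
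instability of the diagonal solution implies nonendogeny. In
\cite[Sect.~1.7]{RST21} it is asked whether instability can be used in general,
so as to avoid solving the bivariate equation. Our proof is an instability
argument for the model at hand. It starts from a fact that is familiar from the
study of noise sensitivity (see \cite{BKS99} for that subject): a fixed event in
a product space is hardly affected when each coordinate is changed with small
probability.

Informally, the mechanism is as follows. Suppose that a point burns at time $r$
in one copy and freezes in the other. The model is critical at all times after
$p$, so this disagreement can travel far towards the root, and it enters the
probability of a disagreement at time $s>r$ with weight about $1/(s-r)$. A
disagreement at time $s$, in turn, makes a point activated at that time freeze in
only one copy. Since $\int\di s/(s-r)$ diverges at $s=r$, this feedback amplifies
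even the smallest perturbation.

\subsubsection*{Other trees and other freezing rules}

The passage to the continuum tree in \cite{RST21} is special to $d=2$.
Nonendogeny for $d\geq3$ is conjectured there and is listed as open by R\'ath,
Swart and Sz\H{o}ke \cite{RSS22}; we know of no earlier proof. The paper
\cite{RSS22} shows that if freezing on the continuum tree is allowed only at the
times $\theta^n$, then the model is endogenous for small $\theta$ and
nonendogenous for $\theta$ close to one. Any proof must therefore use something
about the model. Ours uses that $\nu$ has a density on $[0,1]$ and that the
criticality relation in \eqref{G} holds on a whole interval.

\subsubsection*{Outline}

Section~\ref{S:pert} contains the proof of Theorem~\ref{T:nonend}, and
Section~\ref{S:frz} deduces Theorem~\ref{T:main}. Neither relies on a result from
the papers just discussed. Appendix~\ref{A:axioms} is needed only by readers who
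prefer the axioms of \cite{RST21} to Aldous' construction as the definition of
the model.

\section{A perturbation of the activation times}\label{S:pert}

\subsection{Main line of the proof}

Throughout this section we assume, aiming at a contradiction, that
$X_\varnothing=f(\btau)$ a.s.\ for a measurable function $f:[0,1]^\T\to I$. The
subtree above a child $k$ of the root carries a copy of the RTP, so also
$X_k=f\big((\tau_{k\ibf})_{\ibf\in\T}\big)$ a.s.

Let $0<\eps<p$ and $a:=p+\eps<1$. We reflect the activation times near $p$ by
setting
\[
\tau'_\ibf:=\begin{cases}2p-\tau_\ibf&\text{if }|\tau_\ibf-p|\leq\eps,\\
\tau_\ibf&\text{otherwise,}\end{cases}
\]
and we put $X'_\varnothing:=f(\btau')$,
$X'_k:=f\big((\tau'_{k\ibf})_{\ibf\in\T}\big)$ and
$M'_\varnothing:=X'_1\wedge\cdots\wedge X'_d$. From now on we omit the subscript
$\varnothing$. The reflection is a measure preserving involution of $[0,1]$,
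applied to each coordinate separately. This has three consequences.
\begin{itemize}
\item Exchanging primed and unprimed variables preserves their joint law.
\item A.s., $X=\Phi[\tau](M)$ and $X'=\Phi[\tau'](M')$.
\item The pairs $(X_k,X'_k)$, $1\leq k\leq d$, are independent copies of
$(X,X')$, and are independent of $(\tau,\tau')$.
\end{itemize}
We measure the effect of the perturbation by
\begin{equation}\label{J}
J(u):=\P[X\leq u,\ M'\leq\tau']=\P[\tau<M\leq u,\ M'\leq\tau']
\qquad(0\leq u\leq1),
\end{equation}
the probability that the root burns by time $u$ in the first process and freezes
in the second. Since $X$ has law $\nu$, we can write $J(u)=\int_0^uj(r)\,\di r$,
where $j\geq0$ vanishes on $[0,p]$. The proof rests on three lemmas.

\begin{lemma}[Continuity]\label{L:cont}
One has $J(1)\to0$ as $\eps\to0$.
\end{lemma}

The other two bound the probability of a disagreement at time $s$ from both sides
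in terms of $J$.

\begin{lemma}[Lower bound]\label{L:low}
If $s\in[a,1]$ and $4d\sqrt{J(s)}\leq1$, then
\[
\P[M\leq s<M']\geq\int_p^s\frac{j(r)\,\di r}{s-r+4d\sqrt{J(s)}}.
\]
\end{lemma}

\begin{lemma}[Upper bound]\label{L:up}
For each $u\in[a,1]$,
\[
\frac{\eps^2}{2}+\int_a^u\P[M\leq s<M']\,\di s\leq2J(u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:nonend}]
By Lemma~\ref{L:cont}, we may take $\eps$ so small that $4d\sqrt{J(1)}\leq1$. The
function $J$ is continuous and $J(a)>0$ by Lemma~\ref{L:up}. Hence
$\sqrt{J(t)}/(t-a)$ attains its minimum $\kappa>0$ over $t\in(a,1]$ at some point
$u$. Put $h:=u-a$ and $v:=a+h/2$. The choice of $u$ and Lemma~\ref{L:up} give
\[
\sqrt{J(u)}=\kappa h,\qquad J(u)\leq4J(v),\qquad\eps\leq2\kappa h.
\]
We insert Lemma~\ref{L:low} into Lemma~\ref{L:up}, use $J(s)\leq J(u)$, exchange
the integrals, and discard $r>v$. This yields
\[
8J(v)\geq2J(u)\geq\int_p^v\di r\,j(r)\int_{r\vee a}^u\frac{\di s}{s-r+4d\kappa h}.
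\]
For $p\leq r\leq v$, the inner integral equals
\[
\log\frac{u-r+4d\kappa h}{(a-r)^++4d\kappa h}
\geq\log\frac{h/2}{\eps+4d\kappa h}\geq\log\frac1{(8d+4)\kappa}.
\]
Dividing by $J(v)>0$, we see that the last logarithm is at most $8$. Therefore
\[
\frac{e^{-8}}{8d+4}\leq\kappa\leq\frac{\sqrt{J(1)}}{1-a}
\]
for all small $\eps$, which contradicts Lemma~\ref{L:cont}.
\end{proof}

Lemma~\ref{L:cont} is proved in Subsection~\ref{S:cont}, and Lemmas~\ref{L:low}
and~\ref{L:up} in Subsection~\ref{S:bounds}.

\subsection{Continuity}\label{S:cont}

\begin{proof}[Proof of Lemma~\ref{L:cont}]
Let $A:=\{f\leq1\}\subset[0,1]^\T$. Since $M'\leq\tau'$ implies $X'=\infty$, we
have $J(1)\leq\P[\btau\in A,\ \btau'\notin A]$. Given $\delta>0$, choose a
measurable set $B$ that depends on finitely many coordinates, say $n$, and
satisfies $\P[\btau\in A\triangle B]\leq\delta$. The same bound holds for
$\btau'$, and each coordinate is changed with probability $2\eps$. Thus
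$J(1)\leq2\delta+2n\eps$. Now let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{One step of the recursion}\label{S:bounds}

In this subsection we derive both bounds from one identity. Fix $s\in[a,1]$. The
laws of $X$ and $M$ are absolutely continuous on $[0,1]$, so we can define
densities $x$ and $m$ on $[0,s]$ by
\[
x(r)\,\di r=\P[X\in\di r,\ X'>s],\qquad m(r)\,\di r=\P[M\in\di r,\ M'>s].
\]
We also set
\[
q(r):=\P[X\leq r\mid X'>s],\qquad\eta(r):=1-\big(1-q(r)\big)^{d-1},
\]
and note that $q(r)\leq\eta(r)\leq d\,q(r)$.

\begin{lemma}[Balance equation]\label{L:balance}
For a.e.\ $r\in[0,s]$,
\begin{align}
s\,m(r)&=\big(1-\eta(r)\big)x(r),\label{min}\\
j(r)&=(s-r)m(r)+\eta(r)x(r).\label{balance}
\end{align}
Moreover,
\begin{equation}\label{integrated}
\P[M\leq\tau\leq s<M']+\tfrac14q(s)^2\leq J(s).
\end{equation}
\end{lemma}

\begin{proof}
When $M$ is finite, it is a.s.\ attained by exactly one of the $d$ children.
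Hence
\[
m(r)=d\,\P[X>r,\ X'>s]^{d-1}x(r)=d\,G(s)^{d-1}\big(1-q(r)\big)^{d-1}x(r),
\]
which by \eqref{G} is \eqref{min}.

Next, for $r\leq s$, we have $X=r$ if and only if $\tau<M=r$. In that case
$\tau'\leq s$, since the reflection maps $[0,s]$ to itself. The event $\{X'>s\}$
is the union of $\{M'>s\}$ and $\{M'\leq\tau'\}$, and these exclude each other
when $\tau'\leq s$. As $\tau$ is independent of $(M,M')$, it follows that
\[
x(r)=r\,m(r)+j(r).
\]
By \eqref{min} we also have $x(r)=s\,m(r)+\eta(r)x(r)$, and \eqref{balance}
follows.

Finally, we integrate \eqref{balance} over $[0,s]$. The left-hand side gives
$J(s)$. Since $s-r=\P[r\leq\tau\leq s]$, the first term on the right gives
$\P[M\leq\tau\leq s<M']$. Since $x(r)\,\di r=G(s)\,\di q(r)$ and $\eta\geq q$,
the second term gives at least $\frac12G(s)q(s)^2\geq\frac14q(s)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:low}]
By \eqref{integrated}, we have
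$\eta(r)\leq d\,q(s)\leq2d\sqrt{J(s)}\leq\frac12$ for $r\leq s$. So \eqref{min}
gives $x(r)\leq2m(r)$, and then \eqref{balance} gives
\[
j(r)\leq\big(s-r+4d\sqrt{J(s)}\big)m(r)\qquad\text{for a.e. }r\in[0,s].
\]
The claim follows since $\P[M\leq s<M']=\int_0^sm(r)\,\di r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:up}]
Let $A:=\{M'\leq\tau'\leq u,\ \tau<M\}$ be the event that the root freezes by
time $u$ in the second process and never freezes in the first. Splitting
according to whether $M\leq u$ or $M>u$, we find
\[
\P[A]\leq J(u)+\P[M'\leq\tau'\leq u<M]\leq2J(u),
\]
where the last step is \eqref{integrated} for $s=u$, with the two processes
exchanged.

On the other hand, up to a null set, $A$ contains the two disjoint events
\[
\{M'\leq\tau'\leq a\}\qquad\text{and}\qquad\{a<\tau'\leq u,\ M'\leq\tau'<M\}.
\]
Indeed, $M,M'>p$ a.s., so on the first event $\tau'\in(p,a]$ and hence
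$\tau<p<M$. On the second event $\tau=\tau'$. For $t\in[p,1]$,
\[
\P[M'\leq t]=1-G(t)^d\geq1-G(t)^{d-1}=1-p/t\geq t-p,
\]
so the first event has probability at least $\int_p^a(t-p)\,\di t=\eps^2/2$. The
second has probability $\int_a^u\P[M'\leq s<M]\,\di s$, and by symmetry we may
exchange $M$ and $M'$ here.
\end{proof}

\section{Frozen percolation on the unoriented tree}\label{S:frz}

To deduce Theorem~\ref{T:main}, we find infinitely many independent opportunities
for an edge to lie in $F\setminus F'$. Primes now refer to a conditionally
independent copy.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Given $\Ui$, let $(X'_{(v,w)})$ be an independent copy of the family
$(X_{(v,w)})$, and define $M'_{(v,w)}$ and $F'$ from it as in
Subsection~\ref{S:unor}. Fix a self-avoiding path $z_0,z_1,\ldots$ in $T$. For
$n\geq1$, let $v_n:=z_{2n}$, let $w_n$ be a neighbour of $v_n$ off the path, and
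put
\[
e_n:=\{v_n,w_n\},\qquad M_n:=M_{(v_n,w_n)},\qquad M'_n:=M'_{(v_n,w_n)}.
\]
Let $B_n$ consist of the edges in the branch of $(v_n,w_n)$ other than $e_n$, and
let $C_n$ consist of the $d+1$ edges at $v_n$. The sets $B_1,C_1,B_2,C_2,\ldots$
are pairwise disjoint.

Properties (a) and (b), applied to arbitrarily large subtrees $S$, show that the
pairs $\big((U_e)_{e\in B_n},M_n\big)$ are i.i.d.\ and independent of the
activation times outside $\bigcup_nB_n$. Hence, given $\Ui$, the $M_n$ are
independent, and the conditional law of $M_n$ depends only on
$(U_e)_{e\in B_n}$. It follows that the pairs $(M_n,M'_n)$ are i.i.d.\ and
independent of the activation times in $\bigcup_nC_n$.

If $M_1=M'_1$ a.s., then the conditional law of $M_1$ is a point mass. By (a),
$X_{(v_1,w_1)}$ is then a function of the activation times in its branch,
contrary to Theorem~\ref{T:nonend}. By symmetry, we conclude that
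$\P[M_1<M'_1]>0$. Since also $\P[M_1=1]=0$, the independent events
\[
A_n:=\big\{M_n\leq U_{e_n}<M'_n\big\}\cap
\big\{U_e>U_{e_n}\text{ for all }e\in C_n\setminus\{e_n\}\big\}
\]
have the common probability
\[
\int_0^1(1-t)^d\,\P[M_1\leq t<M'_1]\,\di t>0.
\]
So a.s.\ infinitely many of them occur.

On $A_n$ we have $e_n\in F$ by \eqref{F}. By (a), the burning time of an edge
always exceeds its activation time, so on $A_n$ we also have
$M'_{(w_n,v_n)}>U_{e_n}$. Together with $M'_n>U_{e_n}$, this gives
$e_n\notin F'$. Thus $F\setminus F'$ is a.s.\ infinite. Finally, any edge $e$ can
serve as $e_1$, so $\P[e\in F\setminus F']>0$. This would be impossible if
$\{e\in F\}$ were determined by $\Ui$.
\end{proof}

\appendix

\section{The axiomatic description}\label{A:axioms}

In \cite[Thm~2]{RST21}, frozen percolation is described by a random set $\vec F$
of oriented edges, coupled to $\Ui$. Call $(v,w)$ \emph{open at time} $t$ if
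$U_{\{v,w\}}\leq t$ and $(v,w)\notin\vec F$. The requirements are as follows.
\begin{enumerate}
\item[(i)] An edge $(v,w)$ lies in $\vec F$ exactly when it is the first edge of
a ray whose other edges are all open at time $U_{\{v,w\}}$.
\item[(ii)] Tree automorphisms preserve the law of $(\Ui,\vec F)$.
\item[(iii)] For every finite subtree $S$, the restrictions of $(\Ui,\vec F)$ to
the branches pointing out of $S$, and the activation times inside $S$, are all
independent.
\end{enumerate}
The set $F$ then consists of the edges with at least one orientation in $\vec F$.
For completeness, we check that this leads to the pair studied above. For $d=2$
this is the uniqueness statement of \cite[Thm~2]{RST21}. The idea of viewing the
unburnt cluster as a branching process is taken from \cite[Sect.~3.4]{RST21}, but
we do not need the classification of invariant laws that is used there.

\begin{lemma}[Identification of the law]
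Under (i)--(iii), the pair $(\Ui,F)$ has the law defined in
Subsection~\ref{S:unor}.
\end{lemma}

\begin{proof}
Let $X_{(v,w)}$ be the infimum of the times in $[0,1]$ at which some ray with
first edge $(v,w)$ is entirely open, with $\inf\emptyset:=\infty$. A finite
infimum is attained, by compactness of the set of such rays. So (i) says that
$(v,w)\in\vec F$ if and only if $M_{(v,w)}\leq U_{\{v,w\}}$, which gives (a) and
\eqref{F}. By (ii) and (iii), property (b) holds with some law $\mu$ in place of
$\nu$. It remains to show that $H(t):=\mu\big((t,\infty]\big)$ equals $G(t)$ on
$[0,1]$. We work on one branch, labelled by $\T$.

Fix $t>0$ with $H(t)>0$, and call $\ibf$ \emph{good} if
$\tau_\ibf\leq t<M_\ibf$. A good point is open at time $t$ and satisfies
$X_\ibf>t$. Given $X_\varnothing>t$, the root is therefore good with probability
$tH(t)^{d-1}$. Given that it is good, the subtrees above its children $k$ are
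independent copies of the branch, each conditioned on $X_k>t$. The cluster of
good points at the root is then a Galton--Watson tree with mean offspring
$d\,tH(t)^{d-1}$. It is finite because $X_\varnothing>t$, so this mean is at most
one. Hence $H\leq G$.

For the converse, \eqref{rec} gives $\mu(\di t)=t\,\P[M_\varnothing\in\di t]$ on
$[0,1]$. An atom of mass $c>0$ at $t\in[0,1]$ would thus satisfy $t>0$ and
\[
c=t\big(H(t-)^d-H(t)^d\big)<d\,tH(t-)^{d-1}c\leq d\,tG(t)^{d-1}c\leq c,
\]
which is absurd. So $\mu$ has no atoms in $[0,1]$, and there
$\mu(\di t)=d\,tH(t)^{d-1}\mu(\di t)$. By continuity of $H$, we get
$d\,sH(s)^{d-1}=1$, and hence $H(s)\geq G(s)$, at each point $s\in[0,1]$ of the
support of $\mu$. If $H(t)<1$ and $s$ is the largest such point in $[0,t]$, then
$H(t)=H(s)\geq G(s)\geq G(t)$. If $H(t)=1$, then $H(t)\geq G(t)$ trivially.
\end{proof}

\end{document}
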